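\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,d}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Ns}{N_0^{s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the two-thirds theorem]{A short proof that more than two thirds of the zeta zeros are simple and on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem that at least $67.25\%$ of the nontrivial zeros of the Riemann zeta function are simple and on the critical line, and that at least $83.62\%$ are distinct. The zeros are counted by testing against a sum of two orthogonal projections, to which every zero, on or off the line, contributes a positive amount. The second moment is bounded by one application of Plancherel's theorem, before any window is chosen. The proof starts from textbook facts about $\zeta$ and needs no spectral theory, pair correlation theorem or smoothing. It retains the dyadic ranges and the error term of Alp\"oge and Furman, and it applies to Dirichlet $L$-functions.
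\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Consider the nontrivial zeros $\rho=\beta+i\gamma$ of $\zeta(s)$ with $a<\gamma\le b$, and denote their multiplicities by $m_\rho$. Let $N(a,b)$ be the sum of these multiplicities, $N_d(a,b)$ the number of distinct zeros, and $\Ns(a,b)$ the number of zeros with $\beta=\frac12$ and $m_\rho=1$. Put
\[
R_{\MT}:=\tfrac12+\tfrac1{\sqrt2}\cot\tfrac1{\sqrt2}=1.32749\ldots.
\]
We reprove the following two theorems of \cite{AF26}.

\begin{maintheorem}\label{thm:main}
For large $T$,
\begin{align*}
\text{\rm(i)}\quad \Ns(T,2T)&\ge\Bigl(2-R_{\MT}-O\Bigl(\frac{\log\log T}{\log T}\Bigr)\Bigr)N(T,2T),\\
\text{\rm(ii)}\quad N_d(T,2T)&\ge\Bigl(\frac{3-R_{\MT}}2-O\Bigl(\frac{\log\log T}{\log T}\Bigr)\Bigr)N(T,2T).
\end{align*}
The two constants are $0.67250\ldots>\frac23$ and $0.83625\ldots>\frac56$. Both bounds also hold for the range $(0,T)$.
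\end{maintheorem}

\begin{maintheorem}\label{thm:L}
If $\chi$ is a fixed primitive Dirichlet character, then the zeros of $L(s,\chi)$ satisfy the same bounds.
\end{maintheorem}

We take as known the functional equation, Stirling's formula, Mertens' estimate, and the usual bounds for $N(t,t+1)$ and for $\zeta'/\zeta$ on well-chosen horizontal lines. They are stated in \S\ref{subsec:facts}.

\subsection{The proof}

Let $L:=\log T$ and $\ell:=L-5\log L$, and write $N,N_d,\Ns$ for the counts over $(T,2T]$. The argument compares a lower and an upper bound for the mean square of the finite sum
\begin{equation}\label{eq:S}
S(x):=\sum_{T<\gamma\le2T}m_\rho\,e^{(\rho-1/2)x}\qquad(x\in\RR).
\end{equation}
\begin{itemize}
\item[(L)] If an orthogonal projection $P$ fixes $f+h$, then $\ip{Pf}{h}=\ip fh+\|f-Pf\|^2$ (Lemma~\ref{lem:proj}).
\item[(Z)] Let $\mu$ be a compactly supported probability measure. The exponentials attached to $\rho$ and $1-\bar\rho$ have inner product $1$ in $L^2(\mu)$, so by (L) a projection that fixes their sum gives $\rho$ weight at least $1$. We use one such projection for all the zeros, and a second for those that are multiple or off the line. This gives (Proposition~\ref{prop:zero})
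\[
I(\mu):=\iint|S(u-v)|^2\dd\mu(u)\dd\mu(v)\ \ge\ \max\bigl(2N-\Ns,\ 3N-2N_d\bigr).
\]
\item[(P)] On $[-y,y]$ the sum $S$ is close to the Fourier transform of a function that involves only the primes up to $2e^y$. Plancherel's theorem then gives (Proposition~\ref{prop:mean})
\[
\int_{-y}^{y}|S(x)|^2\dd x\le\frac T{2\pi}\bigl(L^2+y^2+O(L)\bigr)\qquad(0\le y\le\ell).
\]
\end{itemize}
Take for $\mu$ the Montgomery--Taylor cosine density on $[-\ell/2,\ell/2]$. The density of $u-v$ decreases away from $0$, so $I(\mu)$ is a positive combination of the integrals in (P). The outcome is
\begin{equation}\label{eq:chain}
\max\bigl(2N-\Ns,\ 3N-2N_d\bigr)\ \le\ I(\mu)\ \le\ \Bigl(R_{\MT}+O\Bigl(\frac{\log L}{L}\Bigr)\Bigr)N,
\end{equation}
which contains both parts of Theorem~\ref{thm:main}.

\subsection{Context}

The mollifier methods of Selberg \cite{Sel42}, Levinson \cite{Lev74} and Conrey \cite{Con89} had placed slightly more than $\frac5{12}$ of the zeros on the critical line by 2020 \cite{PRZZ20}. Assuming the Riemann hypothesis, Montgomery \cite{Mon73} showed by pair correlation that $\frac23$ of the zeros are simple. He and Taylor raised this to $2-R_{\MT}$ \cite{Mon75}, and the companion bound $\frac56$ appears in \cite{CGG98}. The second moment behind these results was later evaluated unconditionally \cite{Ary22,BGSTB24}; see also \cite{MZ02}. Deducing a count of zeros from it still required a hypothesis on their real parts \cite{GS26}.

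That hypothesis was removed in August 2026, by an argument found by Claude and verified by Alp\"oge and Furman \cite{AF26}, which builds on Bombieri's study of the inertia of Weil's form \cite{Bom00}. Lamzouri \cite{Lam26} replaced their matrices by an inequality in Hilbert space and combined it with the pair correlation theorem of \cite{BGSTB24}. Ye \cite{Ye26} proved the bound for simple zeros on the line using inertia and Landau's formula, following \cite{MZ02}.

These last two papers are the closest to this one. The inequality in (Z), and the two subspaces used to prove it, are Lamzouri's. Reaching $S$ by Landau's contour is the approach of \cite{MZ02,Ye26}. Our contributions are the zero-by-zero proof of (Z) from (L), and the replacement of the pair correlation asymptotic by the much easier inequality (P). We list the steps that this removes in \S\ref{subsec:prior}.

\subsection{What the results are not}

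Only the proof is new. Slightly larger constants have since been announced, at the cost of further arguments; see for instance \cite{Kna26}. The statement in \cite{AF26} also carries two comments on the reach of the method. One is that the cosine window is optimal, and we prove this in \S\ref{subsec:sharp}. The other points to a computer-assisted ceiling of about $0.682$ for a wider class of arguments. It asserts nothing about the zeros of $\zeta$, and we do not revisit it.

\subsection{Plan}

Section~\ref{sec:EF} expresses $S$ in terms of primes. Sections~\ref{sec:linalg}, \ref{sec:zero} and~\ref{sec:prime} establish (L), (Z) and (P), and Section~\ref{sec:proofs} deduces the theorems. The proofs do not depend on Section~\ref{sec:prior}.

\subsection{Notation}

Throughout, $s=\sigma+it$, $c:=1+1/L$ and $\rho^*:=1-\bar\rho$, and $T$ is large. Sums over $\rho$ run over distinct zeros. Inner products are linear in the first variable, and $P_W$ is the orthogonal projection onto $W$. Implied constants may depend on the window and on the character, but on nothing else.

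\section{The explicit formula}\label{sec:EF}

\subsection{Standard facts}\label{subsec:facts}

For the following see \cite[\S\S7, 8, 10, 15, 17]{Dav00}. The entire function $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ vanishes exactly at the nontrivial zeros, which have $0\le\beta\le1$. It satisfies $\xi(1-\bar s)=\ol{\xi(s)}$. Hence $\rho^*$ is a zero with the same ordinate and multiplicity as $\rho$, and
\begin{equation}\label{eq:FE}
\frac{\xi'}{\xi}(1-\bar s)=-\ol{\frac{\xi'}{\xi}(s)}.
\end{equation}
The function $A:=\xi'/\xi-\zeta'/\zeta$ is holomorphic for $t>0$, and Stirling's formula gives
\begin{equation}\label{eq:A}
A(s)=\tfrac12L+O(1)\qquad(-1\le\sigma\le2,\ \ T\le t\le2T+1).
\end{equation}
We have $N(t,t+1)\ll\log t$ for $t\ge2$. There are heights $T_1\in[T,T+1]$ and $T_2\in[2T,2T+1]$, which we now fix, such that
\begin{equation}\label{eq:heights}
\frac{\zeta'}{\zeta}(\sigma+iT_j)\ll L^2\qquad(-1\le\sigma\le2,\ \ j=1,2).
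\end{equation}
Finally, partial summation from Mertens' estimate $\sum_{n\le Y}\Lambda(n)/n=\log Y+O(1)$ gives, for $Y\ge2$,
\begin{equation}\label{eq:mertens}
\sum_{n\ge1}\frac{\Lambda(n)}{n^c}\ll L,\qquad
\sum_{n\le Y}\frac{\Lambda(n)^2}{n}\le\sum_{n\le Y}\frac{\Lambda(n)\log n}{n}=\tfrac12\log^2Y+O(\log Y).
\end{equation}

\subsection{The sum $S$ as a Fourier transform}

The next statement is a form of Landau's formula \cite{Lan12,Gon93}. Put
\[
M_Y(s):=A(s)-\sum_{n\le Y}\frac{\Lambda(n)}{n^s},\qquad \nu_Y(t):=2\re M_Y(\tfrac12+it).
\]

\begin{proposition}[Explicit formula]\label{prop:EF}
Uniformly for $2\le Y\le T$ and $|x|\le\log(Y/2)$,
\[
S(x)=\frac1{2\pi}\int_{T_1}^{T_2}\nu_Y(t)\,e^{itx}\dd t+O\bigl(\sqrt Y\,L^2\bigr).
\]
\end{proposition}

\begin{proof}
Integrate $\frac1{2\pi i}\frac{\xi'}{\xi}(s)e^{(s-1/2)x}$ around the rectangle $1-c\le\sigma\le c$, $T_1\le t\le T_2$. For these $\sigma$ we have $|e^{(s-1/2)x}|\le Y^{c-1/2}\ll\sqrt Y$. Only $O(L)$ zeros are gained or lost in passing from $(T,2T]$ to $(T_1,T_2]$, so the residues sum to $S(x)+O(\sqrt Y L)$. The horizontal sides contribute $O(\sqrt YL^2)$ by \eqref{eq:A} and \eqref{eq:heights}. Applying \eqref{eq:FE} on the left side, we get
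\begin{equation}\label{eq:J}
S(x)=J(x)+\ol{J(-x)}+O\bigl(\sqrt Y\,L^2\bigr),\qquad
J(x):=\frac1{2\pi i}\int_{c+iT_1}^{c+iT_2}\frac{\xi'}{\xi}(s)\,e^{(s-1/2)x}\dd s.
\end{equation}

On $\sigma=c$ we have $\frac{\xi'}{\xi}(s)=M_Y(s)-\sum_{n>Y}\Lambda(n)n^{-s}$. If $n>Y$, then $\log n-x\ge\log2$, so $\int_{T_1}^{T_2}e^{it(x-\log n)}\dd t\ll1$. By \eqref{eq:mertens}, the terms with $n>Y$ therefore contribute $O(\sqrt YL)$ to $J(x)$.

As $M_Y$ is holomorphic, the remaining integral can be moved to $\sigma=\frac12$. On the two connecting segments we have $(Y/n)^\sigma\le(Y/n)^c$ for $n\le Y$, so
\[
|M_Y(s)e^{(s-1/2)x}|\le Y^{c-1/2}\Bigl(|A(s)|+\sum_{n\le Y}\frac{\Lambda(n)}{n^c}\Bigr)\ll\sqrt Y\,L.
\]
Thus $J(x)=\frac1{2\pi}\int_{T_1}^{T_2}M_Y(\frac12+it)e^{itx}\dd t+O(\sqrt YL)$. Insert this, for $x$ and for $-x$, into \eqref{eq:J}.
\end{proof}

Since $\nu_2=L+O(1)$, the case $Y=2$, $x=0$ is the familiar estimate
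\begin{equation}\label{eq:N}
N=\frac{TL}{2\pi}+O(T).
\end{equation}

\section{Linear algebra}\label{sec:linalg}

In this section and the next, $\mu$ is any compactly supported probability measure on $\RR$, and all subspaces are finite-dimensional subspaces of $L^2(\mu)$.

\begin{lemma}[Projection identity]\label{lem:proj}
If $f+h\in W$, then $\ip{P_Wf}{h}=\ip fh+\|f-P_Wf\|^2$.
\end{lemma}

\begin{proof}
The vector $r:=f-P_Wf$ is orthogonal to $f+h$, so $\ip rh=-\ip rf=-\|r\|^2$.
\end{proof}

\begin{lemma}[Kernel of two projections]\label{lem:kernel}
If $U\subset V$, then there is $K\in L^2(\mu\times\mu)$ with $\|K\|^2=3\dim U+\dim V$ such that, for all $f,h\in L^2(\mu)$,
\[
\iint f(u)\,\ol{h(v)}\;\ol{K(u,v)}\dd\mu(u)\dd\mu(v)=\ip{P_Uf}{h}+\ip{P_Vf}{h}.
\]
\end{lemma}

\begin{proof}
Extend an orthonormal basis of $U$ to an orthonormal basis $(\varphi_j)$ of $V$. Take $K(u,v):=\sum_jw_j\varphi_j(u)\ol{\varphi_j(v)}$, where $w_j=2$ if $\varphi_j\in U$ and $w_j=1$ otherwise. Then $\|K\|^2=\sum_jw_j^2$, and the double integral equals $\sum_jw_j\ip f{\varphi_j}\ip{\varphi_j}h$.
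\end{proof}

\section{The zero side}\label{sec:zero}

\begin{proposition}[Lamzouri's inequality]\label{prop:zero}
$I(\mu)\ge2N-\Ns$ and $I(\mu)\ge3N-2N_d$.
\end{proposition}

\begin{proof}
Call a zero with $T<\gamma\le2T$ \emph{good} if it is simple and on the line, and \emph{bad} otherwise. Let $b$ be the number of distinct sets $\{\rho,\rho^*\}$ with $\rho$ bad. Each of these sets has total multiplicity at least $2$, so
\begin{equation}\label{eq:count}
\Ns+2b\le N,\qquad \Ns+b\le N_d.
\end{equation}
Put $e_\rho(u):=e^{(\rho-1/2)u}$. Then $\ol{e_{\rho^*}}=1/e_\rho$, whence
\[
\ip{e_\rho}{e_{\rho^*}}=1,\qquad S(u-v)=\sum_{T<\gamma\le2T}m_\rho\,e_\rho(u)\,\ol{e_{\rho^*}(v)}.
\]
Let $U$ be the span of the vectors $e_\rho+e_{\rho^*}$ with $\rho$ bad, and let $V$ be their span with $\rho$ good or bad. Then $\dim U\le b$ and $\dim V\le\Ns+b$. The kernel of Lemma~\ref{lem:kernel} therefore has $\|K\|^2\le\Ns+4b$, and in $L^2(\mu\times\mu)$
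\[
\ip{S(u-v)}{K}=\sum_{T<\gamma\le2T}m_\rho\bigl(\ip{P_Ue_\rho}{e_{\rho^*}}+\ip{P_Ve_\rho}{e_{\rho^*}}\bigr).
\]
By Lemma~\ref{lem:proj}, the $P_V$ term is real and at least $1$ for every zero, and so is the $P_U$ term for every bad zero. For a good zero $\rho^*=\rho$, and the $P_U$ term is $\|P_Ue_\rho\|^2\ge0$. Hence the sum is at least $2N-\Ns$. Expanding $\|S(u-v)-K\|^2\ge0$ gives
\[
I(\mu)\ \ge\ 2(2N-\Ns)-(\Ns+4b)\ =\ 4N-3\Ns-4b.
\]
By \eqref{eq:count}, $3\Ns+4b$ is at most $2N+\Ns$ and also at most $N+2N_d$.
\end{proof}

\section{The prime side}\label{sec:prime}

\subsection{The mean square on an interval}

\begin{proposition}[Mean square]\label{prop:mean}
Uniformly for $0\le y\le\ell$,
\[
\int_{-y}^{y}|S(x)|^2\dd x\le\frac T{2\pi}\bigl(L^2+y^2+O(L)\bigr).
\]
\end{proposition}

\begin{proof}
Take $Y:=2e^y$, so that $2\le Y\le2T/L^5$. By \eqref{eq:A} we have $\nu_Y=D+O(1)$ on $[T_1,T_2]$, where
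\[
D(t):=L-\sum_{2\le n\le Y}\frac{\Lambda(n)}{\sqrt n}\bigl(n^{it}+n^{-it}\bigr)=:\sum_ja_je^{i\lambda_jt}.
\]
The error term of Proposition~\ref{prop:EF} has norm $O(\sqrt{YL^5})=O(\sqrt T)$ in $L^2(-y,y)$. For the main term, enlarge $(-y,y)$ to $\RR$ and apply Plancherel's theorem. This gives
\begin{equation}\label{eq:planch}
\|S\|_{L^2(-y,y)}\le(2\pi)^{-1/2}\|D\|_{L^2(T_1,T_2)}+O(\sqrt T).
\end{equation}
The frequencies $\lambda_j$ are $0$ and the numbers $\pm\log n$. There are at most $2Y$ of them and they are at least $1/Y$ apart, so $\sum_{k\ne j}|\lambda_j-\lambda_k|^{-1}\ll YL$ for each $j$. Expand $|D|^2$, integrate, and use $2|a_ja_k|\le|a_j|^2+|a_k|^2$ off the diagonal:
\[
\int_{T_1}^{T_2}|D(t)|^2\dd t\le\bigl(T+O(YL)\bigr)\sum_j|a_j|^2\le T\bigl(L^2+y^2+O(L)\bigr).
\]
The last step uses $\sum_j|a_j|^2=L^2+2\sum_{n\le Y}\Lambda(n)^2/n$ and \eqref{eq:mertens}. Now square \eqref{eq:planch}; the cross term is $O(TL)$.
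\end{proof}

\subsection{The window}

A \emph{window} is a bounded even probability density $\psi$ that vanishes outside $[-\frac12,\frac12]$ and is nonincreasing on $[0,\infty)$. Put
\begin{equation}\label{eq:R}
R(\psi):=\int\psi(u)^2\dd u+\iint|u-v|\,\psi(u)\psi(v)\dd u\dd v.
\end{equation}

\begin{corollary}\label{cor:I}
If $\psi$ is a window and $d\mu(u)=\ell^{-1}\psi(u/\ell)\dd u$, then
\[
I(\mu)\le\Bigl(R(\psi)+O\Bigl(\frac{\log L}{L}\Bigr)\Bigr)N.
\]
\end{corollary}

\begin{proof}
We have $I(\mu)=\int g(x)|S(x)|^2\dd x$, where $g(x):=\ell^{-1}(\psi*\psi)(x/\ell)$ is the density of $u-v$. The function $g$ is even and nonincreasing on $[0,\infty)$. Indeed, $\psi=\int_0^\infty\one_{\{\psi>\tau\}}\dd\tau$ is a superposition of indicators of intervals centred at $0$, and the convolution of two such indicators has both properties.

Hence, for $0<\tau<g(0)$, the set $\{g>\tau\}$ is an interval with endpoints $\pm y$, where $y\le\ell$. Apply Proposition~\ref{prop:mean} to this interval, write $y^2=\int_{-y}^y|x|\dd x$, and integrate over $\tau$:
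\begin{align*}
I(\mu)&\le\frac T{2\pi}\Bigl(\bigl(L^2+O(L)\bigr)g(0)+\int|x|\,g(x)\dd x\Bigr)\\
&=\frac T{2\pi}\Bigl(\frac{L^2+O(L)}{\ell}\int\psi(u)^2\dd u+\ell\iint|u-v|\,\psi(u)\psi(v)\dd u\dd v\Bigr).
\end{align*}
The claim follows from $\ell=L-5\log L$ and \eqref{eq:N}.
\end{proof}

The flat window has $R=1+\frac13$, which already yields $\frac23$ and $\frac56$. The Montgomery--Taylor window is
\[
\psi_{\MT}(u):=\frac{\cos(\sqrt2\,u)}{\sqrt2\,\sin(1/\sqrt2)}\qquad(|u|\le\tfrac12),
\]
and we evaluate its constant as in \cite{AF26,CZ26,Ye26}.

\begin{lemma}[Window constant]\label{lem:MT}
$R(\psi_{\MT})=R_{\MT}$.
\end{lemma}

\begin{proof}
For $|u|\le\frac12$ let $G(u):=\psi_{\MT}(u)+\int|u-v|\psi_{\MT}(v)\dd v$. This function is even and $G''=\psi_{\MT}''+2\psi_{\MT}=0$, so it is constant. Therefore
\[
R(\psi_{\MT})=\int G\,\psi_{\MT}=G(\tfrac12)=\psi_{\MT}(\tfrac12)+\int(\tfrac12-v)\psi_{\MT}(v)\dd v=\tfrac1{\sqrt2}\cot\tfrac1{\sqrt2}+\tfrac12.\qedhere
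\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:L}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\psi=\psi_{\MT}$. Proposition~\ref{prop:zero}, Corollary~\ref{cor:I} and Lemma~\ref{lem:MT} give \eqref{eq:chain}, which rearranges to (i) and (ii). For the range $(0,T)$, add these bounds over the intervals $(2^{-j}T,2^{1-j}T]$ with $j\ge1$ and $2^{-j}T\ge\sqrt T$. The relative error is $O(\log L/L)$ on each of them, and only $O(\sqrt T\,L)$ zeros are left out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Let $\chi$ have conductor $q>1$, and let $\chi(-1)=(-1)^\kappa$ with $\kappa\in\{0,1\}$. Replace $\zeta(s)$ by $L(s,\chi)$ and $\xi(s)$ by $(q/\pi)^{(s+\kappa)/2}\,\Gamma(\frac{s+\kappa}2)L(s,\chi)$. Then $\xi(1-\bar s)$ is a constant multiple of $\ol{\xi(s)}$, so the symmetry $\rho\mapsto\rho^*$ and \eqref{eq:FE} persist. The estimates of \S\ref{subsec:facts} hold with constants depending on $q$ \cite[\S\S9, 16, 19]{Dav00}. In Propositions~\ref{prop:EF} and~\ref{prop:mean}, each coefficient $\Lambda(n)$ acquires a factor $\chi(n)$ or $\ol{\chi(n)}$. We used only upper bounds for the moduli of these coefficients, so the rest of the proof is unchanged.
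\end{proof}

\section{Relation to prior work; sharpness}\label{sec:prior}

\subsection{Comparison with the earlier proofs}\label{subsec:prior}

(a) \emph{The zero side.} In \cite{AF26} the zeros are counted by Sylvester's law of inertia and a rank--trace inequality, which rests on the spectral theorem and von Neumann's trace inequality. Ye \cite[\S3]{Ye26} avoids the last of these by expanding a square against one projection, but still bounds an inertia index and splits an operator into its positive and negative spectral parts. Lamzouri \cite[Proposition~2.1]{Lam26} uses $U$, $V$ and a third, larger space. He constructs an adapted basis in which all coefficients are real, applies Bessel's inequality, and estimates the coefficients in three separate ranges.

Our proof is dual to Lamzouri's. We fix the test kernel $K$ first and estimate the contribution of each zero to it, and Lemma~\ref{lem:proj} does this for all types of zero at once. This restores a termwise positivity like that of Montgomery's argument. As noted in \cite{Lam26}, no fixed nonconstant entire kernel has nonnegative real part at every possible position of a zero. Here $K$ is built from the zeros themselves, and positivity is needed only at those points.

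(b) \emph{The prime side.} All three earlier proofs use an asymptotic formula for a second moment that already contains the window. In \cite{AF26} this takes a smooth taper, a sampling grid, Poisson summation, estimates for the truncations, and the evaluation of a double integral by the Montgomery--Vaughan inequality. Lamzouri quotes the pair correlation theorem of \cite{BGSTB24}, removes its weight $4/(4-(\rho-\rho')^2)$, and approximates the window by smooth functions. Ye \cite[\S2]{Ye26} starts from the contour used above and analyses $S$ locally, first near $0$ and then on a cell around each $\log n$. The window is approximated on each cell, the cells are summed, and finally the bandwidth is allowed to tend to $1$.

None of this is needed here. Apart from its normalisation and the polar term, $\nu_Y$ is the density $\nu_X$ of \cite{AF26}, but we let its length $Y=2e^y$ vary with the interval $[-y,y]$. With that choice, enlarging $[-y,y]$ to the whole line costs nothing in the main term, so there is no need to know where $S$ is large. The window enters afterwards, by linearity. Proposition~\ref{prop:mean} corresponds to the upper half of the relation $\int_{-\lambda}^{\lambda}F(\alpha)\dd\alpha\sim1+\lambda^2$, $0<\lambda<1$, for Montgomery's function $F$ \cite{Mon73}. It is all the pair correlation information that Theorem~\ref{thm:main} requires.

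\subsection{Optimality of the window}\label{subsec:sharp}

Nothing is lost by restricting to monotone windows. This is known \cite{Mon75,CCLM17}, and the following check is included for completeness.

\begin{proposition}
Every real $\psi\in L^2(-\frac12,\frac12)$ with $\int\psi=1$ has $R(\psi)\ge R_{\MT}$.
\end{proposition}

\begin{proof}
Put $\eta:=\psi-\psi_{\MT}$ and $H(t):=\int_{-1/2}^t\eta$. Since $\int\eta=0$, we have $|H|\le\frac12\|\eta\|_1\le\frac12\|\eta\|_2$. For the same reason, the identity $|u-v|=\int_{-1/2}^{1/2}(\one_{u<t}-\one_{v<t})^2\dd t$ gives
\[
\iint|u-v|\,\eta(u)\eta(v)\dd u\dd v=-2\int_{-1/2}^{1/2}H(t)^2\dd t\ge-\tfrac12\|\eta\|_2^2.
\]
When \eqref{eq:R} is expanded, the cross term is $2\int G\eta$, which vanishes because the function $G$ of Lemma~\ref{lem:MT} is constant. Hence $R(\psi)\ge R_{\MT}+\frac12\|\eta\|_2^2$.
\end{proof}

\end{document}
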